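# Logarithmic stability for a time-dependent heat potential from partial lateral data on arbitrary CTA manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a single-logarithmic stability estimate for a bounded time-dependent potential in $(c^{-1}\partial_t-\Delta_g+q)u=0$ on every conformally transversally anisotropic manifold. The data are a partial lateral Dirichlet-to-Neumann map, with zero initial state and no terminal observation. The best previous estimate was double-logarithmic, used initial and terminal data, and assumed stability of an attenuated ray transform. We also show that no modulus better than a power of the logarithm is possible.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$, and let $(M_0,g_0)$ be a smooth compact connected Riemannian manifold of dimension $d=n-1$ with nonempty boundary. A compact $n$-manifold $(M,g)$ with smooth boundary is *conformally transversally anisotropic* (CTA) if
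$$M\subset\mathbb R_y\times M_0^{\rm int},\qquad g=c\,(dy^2\oplus g_0),$$
with $c$ smooth and positive. Put $Q=(0,T)\times M^{\rm int}$ and $\Sigma=(0,T)\times\partial M$. Let $\nu$ be the outward unit normal, and fix open subsets of $\partial M$ with
$$\Gamma_D\supset\{\partial_\nu y\ge0\},\qquad \Gamma_N\supset\{\partial_\nu y\le0\}.\tag{1.1}$$

For $q\in L^\infty(Q;\mathbb C)$ consider
$$(c^{-1}\partial_t-\Delta_g+q)u=0\ \text{ in }Q,\qquad u|_\Sigma=f,\qquad u(0)=0,$$
and set $\Lambda_qf=\partial_\nu u|_\Sigma$. The difference of two such maps is bounded on $L^2(\Sigma)$; see Section 2. We measure the data error by
$$\varepsilon=\varepsilon(q_1,q_2)=\|\Lambda_{q_1}-\Lambda_{q_2}\|_{L^2((0,T)\times\Gamma_D)\to L^2((0,T)\times\Gamma_N)}.$$

Earlier work on CTA manifolds uses the larger input–output map
$$(u(0),f)\mapsto\big(u(T),\ \partial_\nu u|_{(0,T)\times\Gamma_N}\big).$$
Let $\varepsilon_*(q_1,q_2)$ be the norm of the difference of two such maps from $H^{-1}(M)\times H^{-1/2,-1/4}$ to $H^1_0(M)\times H^{1/2,1/4}$, with $f$ supported in $(0,T)\times\overline{\Gamma_D}$. Here $H^{a,b}$ has order $a$ in space and $b$ in time. This is the discrepancy used in [1]. Clearly $\varepsilon\le C\varepsilon_*$.

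### 1.2. Previous results

The best stability result on CTA manifolds that we know of is due to Zheng, Duan and Jing [1]. For $n\ge3$ and small $\varepsilon_*$, they prove
$$\|q_1-q_2\|_{H^{-1}(Q)}\le C\,(\log|\log\varepsilon_*|)^{-s}.\tag{1.2}$$
Their potentials are real, bounded in $W^{1,\infty}(Q)$, and equal on $\Sigma$. They assume a uniform stability estimate for the attenuated geodesic ray transform on $M_0$. The exponent satisfies $s<1/8$ at best, for instance when $M_0$ is simple.

The known uniqueness theorems on CTA manifolds also require a geometric hypothesis. Mishra, Purohit and Vashisth [2] and Zheng [3] assume that $M_0$ is simple. Liu and Purohit [4] and Zheng, Duan and Jing [5] assume injectivity of attenuated ray transforms. The papers [2, 4] also recover a convection term, using inputs on all of $\Sigma$. All of these results use data at $t=0$ and $t=T$, a limitation pointed out in [4].

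For Euclidean domains, Choulli and Kian [6] use only lateral data. They obtain a single logarithm from full data and a double logarithm from partial data. Buisson [7] proves Euclidean uniqueness with other observation sets and unrestricted inputs.

### 1.3. New results

**Theorem 1.** *Let $(M,g)$ be any CTA manifold of dimension $n\ge2$, assume (1.1), and let $m>0$. There are $C,R_0$ such that for all $q_1,q_2\in L^\infty(Q;\mathbb C)$ with $\|q_i\|_{L^\infty}\le m$ and all $R\ge R_0$,*
$$\|q_1-q_2\|_{H^{-1}(Q)}\le C\,\frac{\log R}{R}\,\|q_1-q_2\|_{L^\infty(Q)}+e^{CR^7\log R}\,\varepsilon.\tag{1.3}$$
*Consequently $\varepsilon=0$ implies $q_1=q_2$, and for every $0<s<1/7$,*
$$\|q_1-q_2\|_{H^{-1}(Q)}\le C_s\,\big[\log(2+1/\varepsilon)\big]^{-s}.\tag{1.4}$$
*The constants depend only on the geometry, $T,m,\Gamma_D,\Gamma_N$, and, for $C_s$, on $s$.*

This improves (1.2) in four ways.

1. The double logarithm becomes a single logarithm.
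2. There is no hypothesis on the geodesics of $M_0$ or on any ray transform. To our knowledge, even uniqueness is new in this generality.
3. The initial state is zero and the terminal state is not observed.
4. The potentials need only be bounded, and need not agree on $\Sigma$.

Item 1 is new even for smooth Euclidean domains, where it improves the partial-data modulus of [6].

**Corollary 2.** *Assume the hypotheses of Theorem 1.*

*(a) If also $\|q_1-q_2\|_{W^{\ell,\infty}(Q)}\le m$ for an integer $\ell\ge1$, then for every $0<\sigma<\frac{2\ell}{7(n+3)}$,*
$$\|q_1-q_2\|_{L^\infty(Q)}\le C_{\ell,\sigma}\,[\log(2+1/\varepsilon)]^{-\sigma}.$$

*(b) If $q_1-q_2$ lies in a fixed finite-dimensional space $W\subset L^\infty(Q)$, then $\|q_1-q_2\|_{L^\infty(Q)}\le C_W\,\varepsilon$.*

The remaining logarithm in (1.4) cannot be removed, even with full data and smooth potentials.

**Theorem 3.** *Let $\Gamma_D=\Gamma_N=\partial M$, let $m>0$, and let $\ell\ge1$ be an integer. Put $s_\ell=(n+3)(2\ell+n+3)/(n+1)$. There are real $q^{(j)}\in C_c^\infty(Q)$, $j\ge1$, such that*
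$$\|q^{(j)}\|_{C^\ell}\le m,\qquad \varepsilon_*(q^{(j)},-q^{(j)})\le C2^{-j},\qquad \|q^{(j)}\|_{H^{-1}(Q)}\ge C^{-1}j^{-s_\ell}.$$

Thus the best modulus of stability lies between two negative powers of $|\log\varepsilon|$. We do not claim that the exponent $1/7$ is sharp. As in [1], the factor $c^{-1}$ in front of $\partial_t$ is part of the model.

### 1.4. Method

We use the Carleman weight
$$\Phi=\rho(t)\,y+\int_0^t(2\rho^2-E)\,dt'.$$
The resulting estimate is uniform in the parameter $E$. On a short time interval, $\rho$ is constant and $\rho^2$ may be much smaller than $E$. There our solutions can oscillate much faster than they grow in $y$. This gives access to a large range of almost real frequencies, and avoids the analytic continuation that causes the second logarithm in [1, 6]. Outside that interval, $\rho^2$ increases to $2E$. This gives the temporal boundary terms a favorable sign and removes the need for initial and terminal data.

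In the transversal variables we use exact eigenfunctions on a closed extension of $M_0$. The data then control off-diagonal matrix elements of $q_1-q_2$ in the eigenbasis. A double-commutator identity recovers a function from these elements, and this replaces inversion of a ray transform.

The integrations by parts in Section 3 follow Bukhgeim–Uhlmann [8] and Choulli–Kian [6], where the slope $\rho$ is constant. The duality construction of solutions vanishing on part of the boundary is that of Kenig–Sjöstrand–Uhlmann [9]. Transversal quasimodes on CTA manifolds were used in [10], and heat-kernel averages of eigenfunction derivatives in [11]. Theorem 3 follows the strategy of Mandache [12], using iterated interior estimates as in Koch–Rüland–Salo [13].

## 2. Preliminaries

Write $P_q^\pm=\pm c^{-1}\partial_t-\Delta_g+q$ and $H^{2,1}=L^2_tH^2_x\cap H^1_tL^2_x$. We use the following standard facts [14, Chapter 4].

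For $\|q\|_{L^\infty}\le m$ and $G\in L^2(Q)$, there is a unique $z=\mathcal G_q^\pm G\in H^{2,1}(Q)$ that solves $P_q^\pm z=G$, vanishes on $\Sigma$, and vanishes at $t=0$ (sign $+$) or at $t=T$ (sign $-$). It satisfies
$$\|z\|_{H^{2,1}(Q)}+\sup_t\|z(t)\|_{H^1_0(M)}+\|\partial_\nu z\|_{H^{1/2,1/4}(\Sigma)}\le C\|G\|_{L^2(Q)}.\tag{2.1}$$

For $f\in L^2(\Sigma)$, let $u^\pm_{q,f}\in L^2(Q)$ be the solution of $P^\pm_qu=0$ with lateral value $f$ and zero initial (sign $+$) or terminal (sign $-$) value. It is defined by transposition:
$$\int_Q u^\pm_{q,f}\,G=-\int_\Sigma f\,\partial_\nu\mathcal G_q^\mp G\qquad\text{for all }G\in L^2(Q).\tag{2.2}$$

Put $p=q_1-q_2$. By (2.2) and Green's formula,
$$u^+_{q_1,f}-u^+_{q_2,f}=-\mathcal G^+_{q_2}(p\,u^+_{q_1,f}).$$
The normal derivative of this function is $(\Lambda_{q_1}-\Lambda_{q_2})f$, so $\varepsilon<\infty$. Applying (2.2) again gives
$$\int_Q p\,u^+_{q_1,f_+}\,u^-_{q_2,f_-}=\int_\Sigma f_-\,(\Lambda_{q_1}-\Lambda_{q_2})f_+ .\tag{2.3}$$

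Let $\tilde g=dy^2\oplus g_0$ and $\gamma=(n-2)/4$. Then
$$c^{\gamma+1}P_q^+(c^{-\gamma}v)=(\partial_t-\Delta_{\tilde g}+\tilde q)v,\qquad \tilde q=cq+c^{-\gamma}\Delta_{\tilde g}c^\gamma .$$
This transformation replaces $p$ by $cp$, and $\Lambda_{q_1}-\Lambda_{q_2}$ by $c^{\gamma+1/2}(\Lambda_{q_1}-\Lambda_{q_2})c^{-\gamma}$. Hence **we assume $c=1$ in Sections 3–6.**

Fix $L\ge1$ with $|y|<L$ on $M$, and write $\nu_y=\partial_\nu y$. By (1.1) and compactness, there is $c_0>0$ such that
$$\nu_y\le-c_0\ \text{ on } Z_+:=\partial M\setminus\Gamma_D,\qquad \nu_y\ge c_0\ \text{ on } Z_-:=\partial M\setminus\Gamma_N.\tag{2.4}$$

Embed $M_0$ isometrically in a closed connected $d$-manifold $(N,g_0)$ such that $O=N\setminus M_0$ is nonempty. One can take the double of $M_0$ with an extension of the metric. Let $\mathcal H=-\Delta_{g_0}$ on $N$. Let $(\phi_j)_{j\ge0}$ be a real orthonormal eigenbasis of $\mathcal H$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$.

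Constants $C$ never depend on the parameters $R,E,t_0,\theta,\Xi,k,h,\kappa$ introduced below.

## 3. A Carleman weight with time-dependent slope

Fix a smooth even function $\vartheta:(-2,2)\to[1,\infty)$ that is nondecreasing on $[0,2)$, equals $1$ on $[-1,1]$, and equals $(2-|t|)^{-2}$ near $\pm2$. Then $|\vartheta'|+|\vartheta''|\le C_0\vartheta^2$ for some $C_0$. For $R\ge1$ set
$$\delta=B/R,\qquad \rho(t)=R^2\,\vartheta(t/\delta).$$
We have $|\rho'|\le C_0B^{-1}\rho^2$ and $|\rho''|\le C_0B^{-2}\rho^2$. Fix $B$, independent of $R$, so large that
$$2L|\rho'|\le\rho^2,\qquad L|\rho''|\le\frac{\rho^2}{32L^2}.\tag{3.1}$$

Let $R$ be so large that $4\delta<T$, and let $t_0\in[2\delta,T-2\delta]$. In this section and in the proof of Proposition 6, we translate time so that $t_0$ becomes $0$.

Given $E\ge R^4$, choose $t_*\in(\delta,2\delta)$ with $\rho(t_*)^2=2E$. Put $J=(-t_*,t_*)$, which is contained in the measurement interval, and
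$$\Phi(t,y)=\rho(t)y+\int_0^t(2\rho^2-E)\,dt'.$$
On $J\times M$,
$$R^2\le\rho\le\sqrt{2E},\qquad |\Phi|\le L\sqrt{2E}+6\delta E\le CE/R.\tag{3.2}$$
Since $E/R\ge E^{3/4}$, fixed powers of $E$ can be absorbed in $e^{CE/R}$.

The conjugated operators are
$$\mathcal L_\pm=e^{\mp\Phi}P_q^\pm e^{\pm\Phi}=\pm X+S+q,$$
where
$$X=\partial_t-2\rho\,\partial_y,\qquad S=-\Delta_g+V,\qquad V=\rho'y+\rho^2-E.$$
The weight is chosen to produce the cancellation
$$XV=\rho''y+2\rho\rho'-2\rho\rho'=\rho''y.\tag{3.3}$$

Let $\mathcal D_\pm$ be the space of $z\in H^{2,1}(J\times M)$ that vanish on $J\times\partial M$ and at $t=\mp t_*$. In this section, unmarked norms and inner products are those of $L^2(J\times M)$. We write $(x)_+=\max(x,0)$.

**Lemma 4.** *There are $C,R_0$ such that for $R\ge R_0$, $E\ge R^4$, $\|q\|_{L^\infty}\le m$ and $z\in\mathcal D_\pm$,*
$$\|\rho z\|^2+\int_{J\times\partial M}\rho\,(\pm\nu_y)_+|\partial_\nu z|^2\le C\|\mathcal L_\pm z\|^2+C\int_{J\times\partial M}\rho\,(\mp\nu_y)_+|\partial_\nu z|^2 .$$

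*Proof.* The field $\partial_y$ is parallel, so every $v\in H^2(M)\cap H_0^1(M)$ satisfies the Rellich identity
$$2\operatorname{Re}\int_M\partial_yv\,\Delta_g\bar v=\int_{\partial M}\nu_y|\partial_\nu v|^2.$$
Integrating by parts and using (3.3), we get
$$2\operatorname{Re}(\pm Xz,Sz)=\int_M\big(|\nabla z|^2+V|z|^2\big)\Big|_{t=\pm t_*}\mp\int_{J\times M}\rho''y|z|^2\pm2\int_{J\times\partial M}\rho\,\nu_y|\partial_\nu z|^2 .\tag{3.4}$$
At $t=\pm t_*$ we have $V=\rho'y+\rho^2/2\ge0$ by (3.1). So the first term is nonnegative.

Another integration by parts, together with (3.1), gives
$$2\operatorname{Re}\big(\pm Xz,\rho(L\pm y)z\big)=\int_M\rho(L\pm y)|z|^2\Big|_{t=\pm t_*}+\int_{J\times M}\big(2\rho^2\mp\rho'(L\pm y)\big)|z|^2\ge\|\rho z\|^2 .$$
Hence $\|\rho z\|\le4L\|Xz\|$. Combining this with (3.4) and (3.1),
$$\|(\pm X+S)z\|^2\ge\|Xz\|^2+2\operatorname{Re}(\pm Xz,Sz)\ge\frac{\|\rho z\|^2}{32L^2}\pm2\int_{J\times\partial M}\rho\,\nu_y|\partial_\nu z|^2 .$$
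Finally, $\|qz\|\le mR^{-2}\|\rho z\|$, so the potential is absorbed for large $R$. ∎

**Lemma 5.** *Let $R,E,q$ be as in Lemma 4. Let $a\in C^\infty(\overline J\times M)$ vanish near both ends of $J$, and set*
$$\mathcal E_\pm(a)=R^{-2}\|\mathcal L_\pm a\|+R^{-1}\|a\|_{L^2(J\times Z_\pm)} .$$
*For each sign there is $f\in L^2(\Sigma)$, vanishing outside $J\times(\partial M\setminus Z_\pm)$, such that*
$$u^\pm_{q,f}=e^{\pm\Phi}(a+r)\ \text{ on }J\times M,\qquad \|r\|\le C\mathcal E_\pm(a),$$
$$\|f\|_{L^2(\Sigma)}\le e^{CE/R}\big(\|a\|_{L^2(J\times\partial M)}+\mathcal E_\pm(a)\big).$$
*Moreover, $u^+_{q,f}$ vanishes before the interval $J$, and $u^-_{q,f}$ vanishes after it.*

*Proof.* We treat the sign $+$; the other case is symmetric. Put $w=(\rho\,(\nu_y)_+)^{1/2}$, which vanishes on $J\times Z_+$. For $z\in\mathcal D_-$ define
$$\mathcal F(z)=-\int_{J\times M}(\mathcal L_+a)\,z+\int_{J\times Z_+}a\,\partial_\nu z .$$
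Lemma 4, (2.4) and $\rho\ge R^2$ give
$$|\mathcal F(z)|\le C\mathcal E_+(a)\big(\|\mathcal L_-z\|+\|w\,\partial_\nu z\|_{L^2(J\times\partial M)}\big).$$
By the Hahn–Banach theorem, there are $r\in L^2(J\times M)$ and $b\in L^2(J\times\partial M)$, with norms at most $C\mathcal E_+(a)$, such that
$$\mathcal F(z)=\int_{J\times M}r\,\mathcal L_-z+\int_{J\times\partial M}b\,w\,\partial_\nu z .$$
Green's formula gives
$$\int_{J\times M} a\,\mathcal L_-z=\int_{J\times M}(\mathcal L_+a)z-\int_{J\times\partial M}a\,\partial_\nu z.$$
Therefore
$$\int_{J\times M}(a+r)\,\mathcal L_-z=-\int_{J\times\partial M}(1_{\Gamma_D}a+bw)\,\partial_\nu z\qquad(z\in\mathcal D_-).\tag{3.5}$$

Let $f=e^\Phi(1_{\Gamma_D}a+bw)$ on $J\times\partial M$, and $f=0$ elsewhere. The bound for $f$ follows from (3.2).

If $G\in L^2(Q)$ vanishes outside $J\times M$, then $\mathcal G_q^-G$ vanishes for $t\ge t_*$. So $z=e^\Phi\mathcal G_q^-G$, restricted to $J\times M$, belongs to $\mathcal D_-$, and $\mathcal L_-z=e^\Phi G$. Comparing (3.5) with (2.2) shows that $u^+_{q,f}=e^\Phi(a+r)$ on $J\times M$.

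If $G$ vanishes for $t\ge-t_*$, then so does $\mathcal G_q^-G$. By (2.2), $u^+_{q,f}=0$ for $t<-t_*$. ∎

## 4. Matrix elements of the potential

Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and put $\chi_\delta(t)=\delta^{-1/2}\chi(t/\delta)$. Extend $p$ by zero to $\mathbb R_t\times\mathbb R_y\times N$, and write $\|p\|_\infty=\|p\|_{L^\infty(Q)}$. In the original time variable, define
$$F=F^{t_0}=\int_{\mathbb R}p(t_0+\tau,\cdot)\,\chi_\delta(\tau)^2\,d\tau .$$
This function on $\mathbb R\times N$ is supported in $M$ and bounded by $\|p\|_\infty$. Set
$$F_{jk}(y)=\int_NF(y,\cdot)\,\phi_j\phi_k,\qquad \widehat F_{jk}(\xi)=\int_{\mathbb R}e^{-iy\xi}F_{jk}(y)\,dy\quad(\xi\in\mathbb C).$$
By Parseval's identity, for every $k$,
$$\sum_j\|F_{jk}\|^2_{L^2(\mathbb R)}=\|F\phi_k\|^2_{L^2(\mathbb R\times N)}\le2L\|p\|_\infty^2.\tag{4.1}$$

Assume $R\ge R_0\ge4$. Consider real parameters with
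$$0<\Xi\le R,\qquad \kappa=1+\Xi,\qquad |\theta|\ge R^2\kappa/2,\tag{4.2}$$
and put $\zeta=R^2+i\theta$. For real $\xi$ with $|\xi|\le\Xi$, define, using the principal square root,
$$\beta(\xi,\theta)=(\zeta-i\xi)\left(\sqrt{1+\frac{\xi^2+2iR^2\xi}{(\zeta-i\xi)^2}}-1\right).$$
The fraction has modulus at most $3/R<1$. We have $|\sqrt{1+v}-1|\le|v|$ for $|v|<1$, and $|\zeta-i\xi|\ge|\theta|/2$. It follows that
$$(\zeta-i\xi+\beta)^2=\zeta^2+2\theta\xi,\qquad |\beta|\le\frac{6R^2|\xi|}{|\theta|}\le12.\tag{4.3}$$

**Proposition 6.** *Assume (4.2), and let $t_0\in[2\delta,T-2\delta]$ and $k\ge0$. Put*
$$\xi_j=\frac{\lambda_j-\lambda_k}{2\theta},\qquad \beta_j=\beta(\xi_j,\theta),\qquad E=R^4+\theta^2+\lambda_k .$$
*Then*
$$\sum_{j:\,|\xi_j|\le\Xi}\big|\widehat F_{jk}(\xi_j+i\beta_j)\big|^2\le C\kappa R^{-2}\|p\|_\infty^2+e^{CE/R}\varepsilon^2 .$$

*Proof.* All sums run over the finite set $\{j:|\xi_j|\le\Xi\}$. Take complex numbers $\alpha_j$ with $\sum|\alpha_j|^2=1$, and set
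$$\Psi=\zeta y+(\zeta^2-\lambda_k)t,\qquad b_+=\sum_j\alpha_je^{(-i\xi_j+\beta_j)y}\phi_j,\qquad b_-=\phi_k .$$
By (4.3), $(\zeta-i\xi_j+\beta_j)^2-\lambda_j=\zeta^2-\lambda_k$. Thus
$$(\pm\partial_t-\Delta_g)(e^{\pm\Psi}b_\pm)=0.$$

Use the weight $\Phi$ of Section 3 with the stated value of $E$. For $|t|\le\delta$,
$$\Phi=R^2y+(R^4-\theta^2-\lambda_k)t=\operatorname{Re}\Psi .$$
Let $a_\pm=\chi_\delta\,e^{\pm i\operatorname{Im}\Psi}b_\pm$. Take $q=q_1$ for the sign $+$ and $q=q_2$ for the sign $-$. Then
$$\mathcal L_\pm a_\pm=(\pm\chi_\delta'+q\chi_\delta)\,e^{\pm i\operatorname{Im}\Psi}b_\pm .\tag{4.4}$$

We estimate $b_\pm$ on $\Omega=(-L,L)\times N$. Every index in the sum satisfies $\lambda_j\le\lambda_k+2|\theta|\Xi\le E$. Orthogonality of the $\phi_j$ and the bound $|\beta_j|\le12$ give
$$\|b_\pm\|_{L^2(\Omega)}\le C,\qquad\|\partial_yb_\pm\|_{L^2(\Omega)}\le C\kappa,\qquad\|b_\pm\|_{H^1(\Omega)}\le C\sqrt E .$$
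In particular, $\|b_\pm\|_{L^2(\partial M)}\le C\sqrt E$.

On $Z_\pm$ there is a better bound. By (2.4), these compact sets are covered by finitely many graphs over subsets of $N$, with bounded Jacobians. The one-dimensional Sobolev inequality therefore yields
$$\|b_\pm\|^2_{L^2(Z_\pm)}\le C\int_N\sup_{|y|\le L}|b_\pm|^2\le C\|b_\pm\|_{L^2(\Omega)}\big(\|b_\pm\|_{L^2(\Omega)}+\|\partial_yb_\pm\|_{L^2(\Omega)}\big)\le C\kappa .$$
Also $\|\chi_\delta\|_{L^2}=1$ and $\|\chi_\delta'\|_{L^2}\le CR$. With (4.4), we obtain
$$\mathcal E_\pm(a_\pm)\le C\kappa^{1/2}R^{-1}\le C .$$

Lemma 5 now gives boundary data $f_+$ and $f_-$, vanishing outside $J\times\Gamma_D$ and $J\times\Gamma_N$ respectively, with $\|f_\pm\|_{L^2}\le e^{CE/R}$. The remainders satisfy $\|r_\pm\|_{L^2}\le C\kappa^{1/2}/R$.

The product $u^+_{q_1,f_+}u^-_{q_2,f_-}$ equals $(a_++r_+)(a_-+r_-)$ on $J\times M$ and vanishes elsewhere. So (2.3) implies
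$$\Big|\int_{J\times M}p\,a_+a_-\Big|\le C\kappa^{1/2}R^{-1}\|p\|_\infty+e^{CE/R}\varepsilon .$$
The integral equals $\sum_j\alpha_j\widehat F_{jk}(\xi_j+i\beta_j)$. Take the supremum over $(\alpha_j)$ and square. ∎

## 5. Recovering a function from off-diagonal matrix elements

For $0<h\le1$ and $\kappa\ge1$, define
$$\omega_k=h^de^{-h^2\lambda_k},\qquad \eta_{jk}=h(\lambda_j-\lambda_k),\qquad \mu_{jk}=\frac{\min(1,\eta_{jk}^2)}{\kappa+|\eta_{jk}|}.\tag{5.1}$$

We use the standard expansion of the heat kernel on a closed manifold [15, Theorem 2.30]. Near the diagonal, as $\tau\downarrow0$,
$$\sum_ke^{-\tau\lambda_k}\phi_k(x)\phi_k(x')\sim(4\pi\tau)^{-d/2}e^{-\operatorname{dist}(x,x')^2/4\tau}\sum_{i\ge0}\tau^iU_i(x,x').$$
The $U_i$ are smooth and $U_0(x,x)=1$. After sufficiently many terms, the remainder is bounded in any prescribed $C^l$ norm by any prescribed power of $\tau$.

On the diagonal, $\operatorname{dist}^2$ vanishes to second order and $\nabla_x^2\operatorname{dist}^2=2g_0$. Differentiate the expansion, and set $x=x'$ and $\tau=h^2$. Uniformly on $N$, this gives
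$$\sum_k\omega_k|\nabla^i\phi_k|^2\le Ch^{-2i}\qquad(0\le i\le3),\tag{5.2}$$
$$h^2\sum_k\omega_k\,\phi_k\nabla^2\phi_k=-\tfrac12(4\pi)^{-d/2}g_0+O(h^2).\tag{5.3}$$
In particular, $\sum_k\omega_k\le C$.

**Lemma 7.** *Let $f\in L^2(N)$ vanish on $O$, and put $f_{jk}=\int_Nf\phi_j\phi_k$. For all $0<h\le1$ and $\kappa\ge1$,*
$$\|(\kappa^2+\mathcal H)^{-1/2}f\|_{L^2(N)}^2\le C\sum_{j,k}\omega_k\,\mu_{jk}^2|f_{jk}|^2+Ch^2\|f\|_{L^2(N)}^2 .$$

*Proof.* By duality, it suffices to estimate $\int_Nf\psi$ when $\kappa^2\|\psi\|_{L^2}^2+\|\nabla\psi\|_{L^2}^2\le1$.

Fix $\psi_0\in C_c^\infty(O)$ with integral $1$, and put $\psi_1=\psi-(\int_N\psi)\psi_0$. Then $\psi_1$ has mean zero, $\int f\psi_1=\int f\psi$, and $\kappa\|\psi_1\|_{L^2}+\|\psi_1\|_{H^1}\le C$. Let
$$w=\sum_{0<\lambda_j\le h^{-2}}\lambda_j^{-1}(\psi_1,\phi_j)\,\phi_j .$$
Then
$$\|\psi_1-\mathcal Hw\|_{L^2}\le Ch,\qquad \kappa\|w\|_{H^2}+\|w\|_{H^3}\le C,\qquad \|w\|_{H^{r+i}}\le Ch^{-i}\|w\|_{H^r}\tag{5.4}$$
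for $0\le r,i\le3$.

Let $D_0$ be multiplication by $w$, and let $D_{r+1}=[\mathcal H,D_r]$. With $w_{jk}=\int_Nw\phi_j\phi_k$, we have
$$h^r\int_N\phi_j\,D_r\phi_k=\eta_{jk}^r\,w_{jk}.$$
By induction, in local coordinates $D_r$ is a finite sum of terms $b(x)(\partial^\alpha w)\partial^{\alpha'}$. Here $b$ is smooth and independent of $w$, $|\alpha'|\le r$, and $|\alpha|+|\alpha'|\le2r$. Hence, for $0\le r\le3$, Parseval's identity, (5.2) and (5.4) give
$$\sum_{j,k}\omega_k\eta_{jk}^{2r}|w_{jk}|^2=h^{2r}\sum_k\omega_k\|D_r\phi_k\|_{L^2}^2\le C\sum_{i=0}^rh^{2r-2i}\|w\|_{H^{2r-i}}^2\le C\|w\|_{H^r}^2 .\tag{5.5}$$

Bochner's formula gives, with complex bilinear pairings,
$$D_2v=4\langle\nabla^2w,\nabla^2v\rangle+4\langle\nabla\Delta w,\nabla v\rangle+4\operatorname{Ric}(\nabla w,\nabla v)+(\Delta^2w)v .$$
By (5.2) and the Cauchy–Schwarz inequality, $\sum_k\omega_k|\phi_k||\nabla\phi_k|\le C/h$. Together with (5.3) and (5.4), this yields
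$$\Big\|h^2\sum_k\omega_k\phi_kD_2\phi_k-2(4\pi)^{-d/2}\mathcal Hw\Big\|_{L^2}\le C\big(h\|w\|_{H^3}+h^2\|w\|_{H^4}\big)\le Ch .$$
Pair this with $f$, and expand $f\phi_k$ and $D_2\phi_k$ in the eigenbasis. Using the first bound in (5.4), we obtain
$$\Big|\int_Nf\psi\Big|\le C\sum_{j,k}\omega_k\,\eta_{jk}^2|f_{jk}||w_{jk}|+Ch\|f\|_{L^2}.$$

Finally,
$$\eta_{jk}^2\le\mu_{jk}\big(2\kappa+\kappa\eta_{jk}^2+|\eta_{jk}|^3\big).$$
By Cauchy–Schwarz, (5.5) with $r=0,2,3$, and (5.4), the last sum is at most
$$C\Big(\sum_{j,k}\omega_k\mu_{jk}^2|f_{jk}|^2\Big)^{1/2}. \qquad ∎$$

## 6. Proofs of Theorem 1 and Corollary 2

**Proposition 8.** *For $R\ge R_0$ and $t_0\in[2\delta,T-2\delta]$,*
$$\|F^{t_0}\|_{H^{-1}(\mathbb R\times N)}\le C\,\frac{\log R}{R}\|p\|_\infty+e^{CR^7\log R}\varepsilon .$$

*Proof.* Let $\widehat F(\xi)\in L^2(N)$ be the Fourier transform of $F$ in $y$. It vanishes on $O$, and
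$$\|F\|^2_{H^{-1}(\mathbb R\times N)}=\frac1{2\pi}\int_{\mathbb R}\|(1+\xi^2+\mathcal H)^{-1/2}\widehat F(\xi)\|^2_{L^2(N)}\,d\xi .\tag{6.1}$$
By Plancherel's theorem, the region $|\xi|>R$ contributes at most $CR^{-2}\|p\|^2_\infty$. The same bound holds for $|\xi|<R^{-2}$, since $\|\widehat F(\xi)\|_{L^2(N)}\le C\|p\|_\infty$.

The remaining region is covered by $O(\log R)$ dyadic sets
$$I=\{\xi:\ \Xi/2<|\xi|\le\Xi\},\qquad R^{-2}\le\Xi\le R .$$
Fix one of them, and use (5.1) with
$$\kappa=1+\Xi,\qquad h=\frac1{R^3\,\Xi}\in[R^{-4},R^{-1}].$$
On $I$ we have $\kappa^2\le C(1+\xi^2)$. By Lemma 7, the contribution of $I$ to (6.1) is at most
$$C\sum_k\omega_k\sum_j\mu_{jk}^2\int_I|\widehat F_{jk}(\xi)|^2\,d\xi+CR^{-2}\|p\|_\infty^2 .\tag{6.2}$$

*Step 1: negligible terms.* By (5.2), applied with $h/\sqrt2$ in place of $h$,
$$\sum_{k:\,h^2\lambda_k>4\log R}\omega_k\le R^{-2}h^d\sum_ke^{-h^2\lambda_k/2}\le CR^{-2}.$$
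By (4.1), these $k$ contribute at most $CR^{-2}\|p\|_\infty^2$ to (6.2). So do all pairs with $\mu_{jk}\le1/R$.

It remains to fix $k$ with $\lambda_k\le4R^8\log R$ and to sum over
$$\mathcal A_k=\{j:\ \mu_{jk}>1/R\}.$$
Note that
$$\mu_{jk}\le\min\Big(\frac1\kappa,\ \frac1{|\eta_{jk}|},\ \frac{|\eta_{jk}|}\kappa\Big).\tag{6.3}$$
Thus $\kappa/R<|\eta_{jk}|<R$ for $j\in\mathcal A_k$.

*Step 2: choice of $\theta$.* For $j\in\mathcal A_k$ and $\xi\in I$, put
$$\theta_j(\xi)=\frac{\lambda_j-\lambda_k}{2\xi}=\frac{R^3\,\Xi\,\eta_{jk}}{2\xi}.$$
Then
$$\tfrac12R^2\kappa\le\tfrac12R^3|\eta_{jk}|\le|\theta_j(\xi)|\le R^3|\eta_{jk}|\le R^4 .\tag{6.4}$$
So (4.2) holds, and $\tilde\beta_j(\xi)=\beta(\xi,\theta_j(\xi))$ is defined. By (4.3), (6.3) and (6.4),
$$|\tilde\beta_j(\xi)|\le12,\qquad \mu_{jk}|\tilde\beta_j(\xi)|\le\frac{|\eta_{jk}|}\kappa\cdot\frac{12\,\Xi}{R|\eta_{jk}|}\le\frac{12}R .\tag{6.5}$$

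*Step 3: the complex shift.* Since $F_{jk}$ is supported in $[-L,L]$,
$$\widehat F_{jk}(\xi+i\tilde\beta_j(\xi))-\widehat F_{jk}(\xi)=\sum_{l\ge1}\frac{\tilde\beta_j(\xi)^l}{l!}\,\widehat{y^lF_{jk}}(\xi).$$
By (6.5) and Plancherel's theorem, $\mu_{jk}$ times the $L^2(I)$ norm of this difference is at most
$$\frac{\sqrt{2\pi}}R\sum_{l\ge1}\frac{(12L)^l}{l!}\|F_{jk}\|_{L^2}\le\frac CR\|F_{jk}\|_{L^2}.$$
Using (4.1), we obtain
$$\sum_{j\in\mathcal A_k}\mu_{jk}^2\int_I|\widehat F_{jk}(\xi)|^2d\xi\le2\sum_{j\in\mathcal A_k}\mu_{jk}^2\int_I|\widehat F_{jk}(\xi+i\tilde\beta_j(\xi))|^2d\xi+CR^{-2}\|p\|^2_\infty .\tag{6.6}$$

*Step 4: use of the data.* In the $j$th integral on the right of (6.6), substitute $\theta=\theta_j(\xi)$. Then $\xi=\xi_j=(\lambda_j-\lambda_k)/(2\theta)$, and
$$|d\xi|=|\xi|\,\frac{|d\theta|}{|\theta|}\le\Xi\,\frac{|d\theta|}{|\theta|}.$$
By (6.3) and (6.4), the sum on the right of (6.6) is at most
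$$\frac{\Xi}{\kappa^2}\int_{R^2\kappa/2\le|\theta|\le R^4}\ \sum_{j:\,|\xi_j|\le\Xi}\big|\widehat F_{jk}(\xi_j+i\beta(\xi_j,\theta))\big|^2\,\frac{d\theta}{|\theta|}.$$
Proposition 6 applies to the integrand, with $E=R^4+\theta^2+\lambda_k\le CR^8\log R$. Since $\Xi\le\kappa$, the last expression is at most
$$C\log R\,\big(R^{-2}\|p\|_\infty^2+e^{CR^7\log R}\varepsilon^2\big).$$
Because $\sum_k\omega_k\le C$, the same bound holds for (6.2). Summing over the $O(\log R)$ sets $I$ and taking square roots proves the proposition. ∎

**Proof of Theorem 1.** Let $\psi\in C_c^\infty(Q)$ satisfy $\|\psi\|_{H^1(Q)}\le1$, and extend it by zero. We have
$$\|\psi-\psi(\cdot-\tau,\cdot)\|_{L^2}\le|\tau|,$$
and $\chi_\delta^2$ is a probability density supported in $[-\delta,\delta]$. Hence
$$\Big|\int_Qp\,\psi-\int_0^T\!\!\int_MF^{t}\,\psi(t)\,dV\,dt\Big|\le C\delta\|p\|_\infty .$$
Since $\sup_t\|\psi(t)\|_{L^2(M)}\le C$, the times outside $[2\delta,T-2\delta]$ contribute at most $C\delta\|p\|_\infty$ to the second integral. For the other times, use Proposition 8 and
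$$\int_0^T\|\psi(t)\|_{H^1(\mathbb R\times N)}\,dt\le\sqrt T.$$
As $\delta=B/R$, this proves (1.3).

If $\varepsilon=0$, letting $R\to\infty$ gives $p=0$. If $\varepsilon>0$ is small, choose $s<s'<1/7$ and $R=|\log\varepsilon|^{s'}$. Then
$$e^{CR^7\log R}\varepsilon\le\varepsilon^{1/2},\qquad R^{-1}\log R\le|\log\varepsilon|^{-s},$$
so that
$$\|p\|_{H^{-1}(Q)}\le C|\log\varepsilon|^{-s}\|p\|_\infty+\varepsilon^{1/2}.\tag{6.7}$$
Since $\|p\|_\infty\le2m$, this gives (1.4) for small $\varepsilon$. For the remaining $\varepsilon$, (1.4) follows from the a priori bound. ∎

**Proof of Corollary 2.** (a) For small $r>0$,
$$\|p\|_\infty\le Cr^\ell\|p\|_{W^{\ell,\infty}(Q)}+Cr^{-(n+3)/2}\|p\|_{H^{-1}(Q)} .\tag{6.8}$$
To see this, note that $Q$ satisfies a uniform interior cone condition in a finite atlas. At a given point, test $p$ against a kernel of scale $r$ that is supported in the cone, has integral one, and has vanishing moments of orders $1,\dots,\ell-1$ about the vertex. The kernel has $H^1$ norm $O(r^{-(n+3)/2})$, and Taylor's formula gives (6.8).

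Choose $s<1/7$ with $\sigma(n+3)/(2\ell)<s$, and put $r=|\log\varepsilon|^{-\sigma/\ell}$. Insert (6.7) into (6.8). For small $\varepsilon$, the coefficient of $\|p\|_\infty$ on the right is at most $1/2$, so that term is absorbed. This proves (a) for small $\varepsilon$, and the a priori bound covers the other values.

(b) On $W$ we have $\|p\|_\infty\le C_W\|p\|_{H^{-1}(Q)}$. Fix $R$ so large that the first term on the right of (1.3) is absorbed. ∎

## 7. Proof of Theorem 3

In this section $c$ is arbitrary. Let
$$\mathcal S_\pm=\{u\in L^2(Q):P_0^\pm u=0\text{ in }Q\},$$
and let $\Pi_\pm$ be the orthogonal projections onto these closed subspaces. Fix boxes $K\Subset K'\Subset Q$, each the product of a time interval and a cube in one coordinate chart.

*Step 1: finite-rank approximation.* Given $j\ge1$, choose boxes $K=K_j\subset\dots\subset K_0=K'$ with successive gaps at least $1/(Cj)$. Let $u\in\mathcal S_\pm$. Apply the Caccioppoli inequality on a box between $K_{i+1}$ and $K_i$, and then apply (2.1) to a cutoff of $u$. This gives
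$$j^{-1}\|\nabla u\|_{L^2(K_{i+1})}+j^{-2}\|\partial_tu\|_{L^2(K_{i+1})}\le C\|u\|_{L^2(K_i)} .$$

Divide $K_{i+1}$ into at most $C_bj^{n+2}$ cells with spatial sides at most $b/j$ and time length at most $b/j^2$. If $u$ has mean zero on every cell, Poincaré's inequality gives
$$\|u\|_{L^2(K_{i+1})}\le Cb\|u\|_{L^2(K_i)}.$$
Fix $b$ with $Cb\le1/2$.

Imposing these mean-zero conditions for all $i$ amounts to at most $Cj^{n+3}$ continuous linear conditions on $u\in\mathcal S_\pm$. Let $\pi_\pm$ be the orthogonal projection onto the span of their Riesz representatives in $\mathcal S_\pm$. Then
$$\operatorname{rank}\pi_\pm\le Cj^{n+3},\qquad \|1_K(\Pi_\pm-\pi_\pm)\|_{L^2\to L^2}\le2^{-j}.\tag{7.1}$$

*Step 2: factorization of the data.* Let $\mathcal P$ send $(u(0),f)\in H^{-1}(M)\times H^{-1/2,-1/4}(\Sigma)$ to the solution for $q=0$. By transposition of (2.1), $\mathcal P$ is bounded into $L^2(Q)$. Clearly $\mathcal P=\Pi_+\mathcal P$.

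For $G\in L^2(Q)$, let $\mathcal OG=(z(T),\partial_\nu z)$, where $z=\mathcal G_0^+G$. By (2.1), $\mathcal O$ is bounded into $H_0^1(M)\times H^{1/2,1/4}(\Sigma)$. It vanishes on $P_0^+C_c^\infty(Q)$, whose closure is $\mathcal S_-^\perp$. Hence $\mathcal O=\mathcal O\Pi_-$.

Let $q$ be supported in $K$, with $\|q\|_{L^\infty}\le m$, and define the operator
$$T_q=q-q\,\mathcal G_q^+q\quad\text{on }L^2(Q).$$
It is uniformly bounded and satisfies $T_q=1_KT_q1_K$. It depends continuously on $q\in L^\infty$, by the resolvent identity.

If $v$ is a solution for the zero potential, then the solution for $q$ with the same input is
$$v-\mathcal G_q^+(qv)=v-\mathcal G_0^+T_qv.$$
So the input–output maps of $q$ and $-q$ differ by $-\mathcal O\,\Pi_-(T_q-T_{-q})\Pi_+\mathcal P$. By (7.1) and its adjoint,
$$\varepsilon_*(q,-q)\le C\|\pi_-(T_q-T_{-q})\pi_+\|+C2^{-j}.\tag{7.2}$$

*Step 3: choice of $q$.* Choose a positive integer $A\le Cj^{2(n+3)/(n+1)}$ with
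$$A^{n+1}>2\operatorname{rank}\pi_+\cdot\operatorname{rank}\pi_- .$$
Divide $K$ into $A^{n+1}$ congruent boxes. In each one, place a copy $\psi_i$ of a fixed nonzero real bump function, with its support scaled by $1/A$.

For $\alpha\in\mathbb R^{A^{n+1}}$ with $\max_i|\alpha_i|=1$, set
$$q_\alpha=b'A^{-\ell}\sum_i\alpha_i\psi_i .$$
Here $b'>0$ is independent of $j$ and so small that $\|q_\alpha\|_{C^\ell}\le m$.

The map
$$\alpha\mapsto\pi_-(T_{q_\alpha}-T_{-q_\alpha})\pi_+$$
is continuous and odd. It takes values in a real vector space of dimension less than $A^{n+1}$. By the Borsuk–Ulam theorem, it vanishes at some $\alpha$.

Put $q^{(j)}=q_\alpha$. Then (7.2) gives $\varepsilon_*(q^{(j)},-q^{(j)})\le C2^{-j}$. Testing against a bump $\psi_i$ with $|\alpha_i|=1$ gives
$$\|q^{(j)}\|_{H^{-1}(Q)}\ge b'A^{-\ell}\frac{\|\psi_i\|_{L^2}^2}{\|\psi_i\|_{H^1}}\ge C^{-1}A^{-\ell-(n+3)/2}\ge C^{-1}j^{-s_\ell}. \qquad ∎$$
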